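\documentclass[11pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}
\renewcommand{\emph}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{theos}{Theorem}

\title{Clique convergence of finite graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether the clique graph operator $k$ converges on a given finite graph. This holds even for connected graphs of maximum degree at most $12$ in which no neighbourhood contains an induced cycle of length $4$ or $5$. Here, $kG$ is the intersection graph of the maximal complete subgraphs of $G$, and $G$ is $k$-convergent if two of the graphs $G,kG,k^2G,\dots$ are isomorphic.

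For the proof, we identify the vertices of the $n$-th iterated clique graph of a bridged graph with its maximal sets of diameter at most $n$. We apply this to the universal covers of graphs built from self-simulating square complexes. The description also yields a graph on $117$ vertices whose $n$-th iterated clique graph has $2^{\Theta(n)}$ vertices.
\end{abstract}

\section{Introduction}

A \emph{clique} of a graph $G$ is a maximal complete subgraph, and the \emph{clique graph} $kG$ is the intersection graph of the cliques. The graph $G$ is \emph{$k$-convergent} if $k^mG\cong k^nG$ for some $m\neq n$, and \emph{$k$-divergent} otherwise. A finite graph is $k$-convergent exactly if the orders of its iterated clique graphs are bounded. The central problem of clique dynamics is to tell the two behaviours apart.

This has been achieved for several classes. In 1973, Escalante showed that finite clique-Helly graphs converge \cite{Esc}. In 2000, Larri\'on and Neumann-Lara proved that finite $6$-regular locally cyclic graphs diverge \cite{LN}, and with Piza\~na they proved that finite graphs of local girth at least $7$ converge \cite{LNP}. Baumeister and Limbach closed the gap between these two results: a finite connected locally cyclic graph with minimum degree at least $6$ diverges only if it is $6$-regular \cite{BL}. Limbach and Winter completed the argument and settled the infinite case \cite{LW}. Among finite connected graphs of maximum degree at most $4$, only the octahedron diverges \cite{Vil}.

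Whether some effective criterion covers all finite graphs is a question going back at least to Meidanis \cite{Mei}. The closest earlier result is due to Cedillo and Piza\~na, who proved undecidability for automatic graphs \cite{CP}. Their graphs are infinite, and the finite case was left open. In this paper, we show that there is no such criterion.

Several ideas in the proof have earlier sources. Describing $k^nG$ by subsets of the universal cover is the method of \cite{BL}. Our passage from square complexes to graphs is a variant of a construction of Elsner and Przytycki \cite{EP}. The link between deterministic tile sets and square complexes was exploited by Kari and Papasoglu \cite{KP}, and Lukkarila proved that the corresponding tiling problem is undecidable \cite{Luk}. His theorem does not suffice here, because planes made of reflected tiles also cause divergence. We exclude such planes by a self-simulation in the spirit of Durand, Romashchenko, and Shen \cite{DRS}, arranged as a recursive compression as in \cite{FJVY}.

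All graphs are simple and locally finite. We write $d$ for the distance, $B(a,r)$ for the ball of radius $r$ around $a$, and $N[W]$ for the closed neighbourhood of a vertex set $W$. Diameters of vertex sets are measured in the whole graph.

\section{Overview and basic concepts}

A graph is \emph{locally $6$-large} if no open neighbourhood contains an induced cycle of length $4$ or $5$. The graphs of \cite{BL} are of this kind.

\begin{theos}[Main result]
From a Turing machine $\mathcal M$, one can compute a finite, connected, locally $6$-large graph of maximum degree at most $12$ which is $k$-convergent if and only if $\mathcal M$ halts on the empty input. In particular, $k$-convergence of finite graphs is undecidable.
\end{theos}

\noindent The number $6$ is best possible. If induced $6$-cycles are excluded from the neighbourhoods as well, then $kG$ is clique-Helly \cite[Theorem 5.22]{CCGHO}, so every such finite graph converges.

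The proof rests on two observations.
\begin{enumerate}
\item In a bridged graph, the $n$-th iterated cliques are the maximal sets of diameter at most $n$ (Section \ref{S:bodies}). Consequently, a certain graph associated with a square complex diverges exactly if the complex has a flat, i.\,e.\ an immersed plane (Section \ref{S:cover}).
\item A square complex described by a circuit can be simulated by a much smaller one. We encode the complex by Boolean variables living on regions of the plane (Section \ref{S:sim}). Then we hide almost all variables at every point, in a pattern that creates no new flats (Section \ref{S:hide}).
\end{enumerate}
In Section \ref{S:self}, we apply the second step to its own description and deduce the main result. On the way, Theorem \ref{T:exp} gives a graph with exponential growth under $k$. The familiar divergent graphs grow polynomially, like the $6$-regular tori, or faster than exponentially, like the octahedron. We know of no earlier example with exponential growth.

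\subsection{Review: Bridged Graphs}

A graph is \emph{triangularly simply connected} if filling in its triangles gives a simply connected complex. A connected graph is \emph{bridged} if it has no isometric cycle of length greater than $3$. In particular, it has no induced cycle of length $4$ or $5$. A vertex set is \emph{convex} if it contains all shortest paths between its elements. We use two known facts.
\begin{itemize}
\item Triangularly simply connected, locally $6$-large graphs are bridged \cite[Theorem 8.1]{Che}.
\item In a bridged graph, $N[W]$ is convex whenever $W$ is convex \cite{FJ,SC}. Thus, balls and their intersections are convex.
\end{itemize}

\subsection{Square Complexes}\label{S:sq}

A \emph{$VH$-complex} is a square complex whose edges are divided into horizontal and vertical ones, which alternate around each square. It is \emph{non-positively curved} if its vertex links have no multiple edges. A \emph{flat} is a locally injective map from the square grid of $\R^2$ to the complex which maps squares to squares and horizontal edges to horizontal edges.

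Let $Z$ be a finite, connected, non-positively curved $VH$-complex, and give all its squares the shape of one Euclidean rectangle. Then its universal cover $\tilde Z$ is a CAT(0) space, and every flat lifts to an isometrically embedded plane \cite[II.4, II.5]{BH}. Conversely, an isometrically embedded plane in $\tilde Z$ is a union of squares and so gives a flat. Hence, by the Flat Plane Theorem \cite[III.H.1.5]{BH}, $\tilde Z$ is Gromov hyperbolic if $Z$ has no flat.

The \emph{cells} of the square grid are its vertices, open edges, and open squares. We write $\tau\leq\sigma$, and call $\tau$ a \emph{face} of $\sigma$, if $\tau$ lies in the closure of $\sigma$.

\begin{defi}
A \emph{grid complex} $X$ of period $p$ consists of finite sets $X_\sigma$ for all cells $\sigma$ and of restriction maps $X_\sigma\to X_\tau$ for $\tau\leq\sigma$, which are compatible with composition. These data are $p\Z^2$-periodic. We regard $X$ as a finite $VH$-complex over the torus $\R^2/p\Z^2$, where $X_\sigma$ is the set of cells at \emph{position} $\sigma$. It is \emph{admissible} if
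\begin{itemize}
\item[(A1)] at most two edges leave each vertex in each of the four directions, and
\item[(A2)] for each square $\sigma$ and each corner of $\sigma$, an element of $X_\sigma$ is determined by its restrictions to the two edges at this corner.
\end{itemize}
\end{defi}

\noindent An admissible complex is non-positively curved, and each edge has at most two squares on either side. It may be empty or disconnected.

Let $f\colon\R\to\R$ be continuous and non-decreasing, such that $f(x+t)=f(x)+1$ for some positive integer $t$ and $f\times f$ maps each cell $\sigma$ into a cell $\hat\sigma$. Then $X^f_\sigma:=X_{\hat\sigma}$ defines a grid complex of period $tp$. It is admissible if $X$ is, since each of its restriction maps of codimension one is either an identity or a restriction map of codimension one of $X$. For $f(x)=x/t$, we obtain the \emph{$t$-fold subdivision}.

The positions of the vertices $(i,j)$ of a flat in $X$ lift to points $(\xi(i),\eta(j))\in\Z^2$, where the sequences $\xi$ and $\eta$ move in steps $\pm1$. We say that $\xi$ \emph{turns} at $i$ if $\xi(i-1)=\xi(i+1)$. Local injectivity means that, whenever $\xi$ turns at $i$, the two horizontal edges at $(i,j)$ have different images for every $j$, and likewise for $\eta$.

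A \emph{patch} of size $t$ is a map from a $t\times t$ piece of the grid to $X$ which maps squares to squares and preserves the four directions. By K\H{o}nig's lemma, a complex with arbitrarily large patches has a flat.

\section{The graph $G_n$}\label{S:bodies}

Throughout this section, $G$ is a bridged graph.

\begin{defi}
An \emph{$n$-body} is an inclusion-maximal vertex set of diameter at most $n$. The graph $G_n$ has the $n$-bodies as vertices, and two distinct $n$-bodies $A$ and $A'$ are adjacent if $\diam(A\cup A')\leq n+1$.
\end{defi}

\noindent We have $G_0=G$. An $n$-body $A$ is finite and equals $\bigcap_{a\in A}B(a,n)$, so it is convex.

\subsection{Properties of Convex Sets}

The first lemma is standard, and we include its short proof.

\begin{lem}\label{L:convex}
Let $W$ be convex.
\begin{enumerate}
\item The neighbours in $W$ of a vertex outside $W$ are pairwise adjacent.
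\item The vertices of a non-empty complete set $Q\subseteq N[W]\setminus W$ have a common neighbour in $W$.
\item If $u\in N[W]\setminus W$ and $c\in W$, some shortest path from $u$ to $c$ has its second vertex in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from convexity.

For (2), first suppose that $Q=\{u,v\}$ has no common neighbour in $W$. Choose neighbours $u',v'\in W$ of $u,v$ at minimal distance. By convexity, $d(u',v')\leq2$, and a shortest path from $u'$ to $v'$ forms an induced $4$- or $5$-cycle with $v$ and $u$. Now let $Q$ be a minimal counterexample with $|Q|\geq3$, and let $u,v\in Q$ be distinct. The sets $Q\setminus\{v\}$ and $Q\setminus\{u\}$ have common neighbours $u'$ and $v'$ in $W$, respectively. These are distinct and, by (1), adjacent. So $uu'v'v$ is an induced $4$-cycle.

For (3), we use induction on $t=d(u,c)$. The second vertex $v$ of a shortest path from $u$ to $c$ lies in the convex set $N[W]$. If $v\notin W$, it has a neighbour $v'\in W$ with $d(v',c)=t-2$. By (2), $u$ and $v$ have a common neighbour $w\in W$. By (1), $d(w,v')\leq1$, so $d(w,c)\leq t-1$.
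\end{proof}

\begin{lem}\label{L:balls}
Let $B_i=B(a_i,r_i)$, $1\leq i\leq t$, be balls with $d(a_i,a_j)\leq\max(r_i,r_j)$ for all $i,j$. If $N[u]$ meets each $B_i$, it meets $\bigcap_iB_i$.
\end{lem}
\begin{proof}
Take a counterexample with minimal $t\geq2$, and assume $r_1\leq\dots\leq r_t$. Then $a_1$ lies in all balls, and $B_t$ contains all centres. For each $i$, there is a vertex $u_i\in N[u]$ in $W_i:=\bigcap_{j\neq i}B_j$, and $u_i\notin B_i$.

If $u\in B_i$, Lemma \ref{L:convex}(3) gives a neighbour of $u$ in $W_i$ on a shortest path to $a_1$. This neighbour lies in $B_i$ by convexity, a contradiction. Hence, $d(u,a_i)=r_i+1$ for all $i$. If $t=2$, the same lemma with $W=B_2$ and $c=a_1$ gives a neighbour of $u$ in $B_1\cap B_2$. So $t\geq3$.

The vertices $u_1,u_2,u_t$ are distinct. Any two of them lie in a common ball, so they are adjacent by Lemma \ref{L:convex}(1). Both $u_2$ and $u_t$ have distance exactly $r_1$ from $a_1$. Thus, $r_1\geq1$, and they have a common neighbour $q_1\in B(a_1,r_1-1)$. It lies on a shortest path from $u_2$ to $a_1$ and hence in $B_t$. Likewise, $u_1$ and $u_t$ have a common neighbour $q_2\in B(a_2,r_2-1)\cap B_t$.

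Since $u_i\notin B_i$, we have $d(q_i,u_i)\geq2$ for $i=1,2$. In particular, $q_1\neq q_2$. As neighbours of $u_t\notin B_t$, the vertices $q_1$ and $q_2$ are adjacent. Therefore, $u_1u_2q_1q_2$ is an induced $4$-cycle, a contradiction.
\end{proof}

\noindent Applying this to the balls of radius $n$ around the vertices of an $n$-body $A$, we obtain
\begin{equation}\label{E:nbh}
\bigcap_{a\in A}B(a,n+1)=N[A].
\end{equation}

\subsection{Full Clique Description}

\begin{lem}\label{L:shrink}
Let $U$ and $U'$ be $(n+1)$-bodies, possibly equal, with $\diam(U\cup U')\leq n+2$. Then $U\cap U'$ is non-empty and is a union of $n$-bodies.
\end{lem}
\begin{proof}
By \eqref{E:nbh}, $U\subseteq N[U']$. Suppose that $U\cap U'=\emptyset$, and let $Q$ be a maximal complete subset of $U$. It has a common neighbour $y\in U'$. As $y\notin U$, some $x\in U$ has $d(x,y)\geq n+2$, so all vertices of $Q$ have distance $n+1$ from $x$. Thus, $Q$ has a common neighbour in $B(x,n)$. This vertex lies in $U$ by convexity, contrary to the choice of $Q$.

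Now let $c\in U\cap U'$. Let $A$ be maximal among the subsets of $U\cap U'$ which contain $c$ and have diameter at most $n$. The balls in
\[
W:=\bigcap_{y\in U'}B(y,n+1)\cap\bigcap_{a\in A}B(a,n)
\]
satisfy the hypothesis of Lemma \ref{L:balls} for every $u\in U$, so $U\subseteq N[W]$. The maximality of $A$ gives $W\cap U=A$. Since $c\in W\cap U$ and $U$ is convex, Lemma \ref{L:convex}(3) yields $U\subseteq N[A]$. By symmetry, $U'\subseteq N[A]$.

A vertex within distance $n$ of all of $A$ is therefore within distance $n+1$ of all of $U\cup U'$. It lies in $U\cap U'$ and hence in $A$. So $A$ is an $n$-body.
\end{proof}

\begin{theo}\label{T:bodies}
For every bridged graph $G$ and every $n\geq0$, there is an isomorphism $G_n\cong k^nG$ which commutes with the automorphisms of $G$.
\end{theo}
\begin{proof}
For an $(n+1)$-body $U$, let $C(U)$ be the set of $n$-bodies contained in $U$. It suffices to show that $C$ is an isomorphism $G_{n+1}\to kG_n$.

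The set $C(U)$ is complete, and its union is $U$ by Lemma \ref{L:shrink}. So $C$ is injective. An $n$-body adjacent to all members of $C(U)$ lies in $\bigcap_{u\in U}B(u,n+1)=U$, so $C(U)$ is a clique. The union of any clique of $G_n$ has diameter at most $n+1$ and lies in some $U$, so $C$ is surjective.

If $U$ and $U'$ are adjacent, $C(U)$ and $C(U')$ intersect by Lemma \ref{L:shrink}. Conversely, if both contain $A$, then $U\cup U'\subseteq N[A]$ by \eqref{E:nbh}, and $\diam(U\cup U')\leq n+2$.
\end{proof}

\section{Coverings}\label{S:cover}

We pass to finite graphs by the covering argument of \cite{LN}. Call an action of a group $\Gamma$ on a graph \emph{wide} if $d(v,\gamma v)\geq4$ for all vertices $v$ and all $\gamma\neq1$.

\begin{lem}\label{L:orbits}
If $\Gamma$ acts widely on a bridged graph $\tilde G$, the vertices of $k^n(\tilde G/\Gamma)$ correspond bijectively to the $\Gamma$-orbits of $n$-bodies.
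\end{lem}
\begin{proof}
For a wide action on any graph $H$, the map $H\to H/\Gamma$ is an isomorphism on closed neighbourhoods. Hence, $k(H/\Gamma)\cong(kH)/\Gamma$. The action on $kH$ is wide again. Indeed, given a path of length at most $3$ from a clique $Q$ to $\gamma Q$, choose a vertex in each intersection of consecutive cliques. The first of these vertices, $v$, satisfies $d(v,\gamma v)\leq3$. The claim follows by induction and Theorem \ref{T:bodies}.
\end{proof}

\subsection{From Square Complexes to Graphs}

\begin{defi}
For a $VH$-complex $Z$, the vertices of $G(Z)$ are the vertices of $Z$ and the centres of its squares. Its edges are the horizontal edges of $Z$, the edges from each centre to the four corners of its square, and the edges between the centres of two squares with a common vertical edge.
\end{defi}

\noindent This turns the square grid into the hexagonal grid of \cite{BL}, the $6$-regular triangulation of the plane.

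\begin{lem}\label{L:bridged}
Let $\tilde Z$ be a locally finite CAT(0) $VH$-complex in which each vertical edge lies in a square. Then $G(\tilde Z)$ is locally $6$-large and bridged.
\end{lem}
\begin{proof}
In $\tilde Z$, two closed cells meet in a common face or not at all, and no row of squares closes up. So the neighbourhood of a centre is a $6$-cycle in which two opposite vertices are replaced by possibly empty complete sets. It has no induced $4$- or $5$-cycle.

The neighbours of a vertex $v$ of $\tilde Z$ correspond to the horizontal edges and the squares at $v$. No two of these edges are adjacent. A square is adjacent to its one horizontal edge at $v$ and to the squares sharing its one vertical edge at $v$. Hence, an induced cycle of length at least $4$ repeats the pattern edge, square, square, and its length is divisible by $3$.

It remains to show triangular simple connectivity. For a vertical edge $vv'$, the paths $vcv'$ through the centres $c$ of the squares containing it are all homotopic. Replacing vertical edges by such paths turns edge paths of $\tilde Z$ into paths of $G(\tilde Z)$. In particular, $G(\tilde Z)$ is connected. Up to homotopy, every closed path arises in this way: an edge between centres can be pushed over a common corner, and a passage through a centre can be pushed to the boundary of its square. Since the boundary of each square becomes contractible and $\tilde Z$ is simply connected, the claim follows.
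\end{proof}

Let $X$ be a non-empty admissible complex. Let $f$ be the function which equals $i$ on $[4i,4i+2]$ and is linear on $[4i+2,4i+4]$, for all $i\in\Z$. Then $X^f$ arises by subdividing $X$ and thickening each grid line to a strip. Flats of $X^f$ cross these strips without turning, so deleting or inserting the strips shows that $X^f$ has a flat if and only if $X$ has one. Every edge of $X^f$ lies in a square, and each vertex has at most three horizontal and three vertical edges.

In each component of $X^f$, choose a vertex at a position congruent to $(1,1)$ modulo $4$. Join these vertices in a chain by new horizontal edges, and call the resulting connected complex $Z$. We put
\[
\Gamma:=\pi_1(Z),\qquad\tilde G:=G(\tilde Z),\qquad G_X:=\tilde G/\Gamma.
\]

\begin{lem}\label{L:GX}
The action of $\Gamma$ on $\tilde G$ is wide. The graph $G_X$ equals $G(Z)$, and it is finite, connected, locally $6$-large, and of maximum degree at most $12$.
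\end{lem}
\begin{proof}
A path of length at most $3$ from $v$ to $\gamma v$ projects to a loop in $Z$, and we show that this loop is contractible. The new edges separate $Z$, so we may assume that it lies in $X^f$. Each coordinate of its position has total variation at most $3$, which is less than the period, and so ranges over an interval of length at most $3/2$. Hence, the loop avoids all lines $x\equiv a$ and $y\equiv b\pmod4$ for some $a,b\in(2,4)$. Each component of the part of $X^f$ off these lines deformation retracts to a thickened vertex of $X$. Thus, $\gamma=1$.

Consequently, $G_X$ has the same neighbourhoods as $\tilde G$. A centre has degree at most $4+2+2$, a chosen vertex at most $6+2$, and any other vertex at most $3+9$.
\end{proof}

\subsection{Flats and Divergence}

\begin{theo}\label{T:flat}
The graph $G_X$ is $k$-divergent if and only if $X$ has a flat.
\end{theo}
\begin{proof}
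By Lemma \ref{L:orbits}, we have to count the orbits of $n$-bodies of $\tilde G$.

First, suppose that $X$ has a flat. Give the squares width $1$ and height $\sqrt3$. Then adjacent vertices of $\tilde G$ have distance at most $1$ in $\tilde Z$, and $\tilde Z$ contains a convex plane $F$ which carries a hexagonal grid with unit edges.

We claim that, for all vertices $v$ and $w$ of $\tilde G$ with $w\in F$, one of the six neighbours of $w$ in $F$ is further from $v$ than $w$ is. Let $v\neq w$. By Lemma \ref{L:convex}, the neighbours of $w$ closer to $v$ form a complete set $Q$, and those at the same distance as $w$ lie in $N[Q]$. So we need a neighbour in $F\setminus N[Q]$. If $w$ is a centre, $Q$ lies in two consecutive parts of the $6$-cycle described in Lemma \ref{L:bridged}, and we take a neighbour opposite to them. Otherwise, $Q$ contains at most one horizontal edge, and all its squares share one vertical edge. We take a square of $F$ at $w$ which contains neither of these edges. This proves the claim.

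Using the claim $r$ times, we see that $B(o,r)$ is a $2r$-body for every vertex $o\in F$. Define the radius of a body as the least radius of a ball of $\tilde G$ containing it. This number is $\Gamma$-invariant, and by \eqref{E:nbh} it changes by at most $1$ along the edges of the connected graph $\tilde G_{2r}\cong k^{2r}\tilde G$. Some $2r$-body contains the corners of a grid triangle of side length $2r$ in $F$. Its radius is at least $2r/\sqrt3$, since the nearest-point projection $\tilde Z\to F$ does not increase distances. So there are at least $(2/\sqrt3-1)r$ orbits of $2r$-bodies, and $G_X$ diverges.

Now, suppose that $X$ has no flat. Then $\tilde Z$ is hyperbolic, and so is the quasi-isometric graph $\tilde G$. We count bodies in the manner of Cannon's cone types \cite{Can}. Write $(a|v)_o=\frac12(d(o,a)+d(o,v)-d(a,v))$. There is an integer $\delta$ such that points on shortest paths from $o$ to $a$ and to $v$, at equal distance at most $(a|v)_o$ from $o$, are at most $\delta$ apart \cite[III.H.1.17]{BH}.

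Let $A$ be an $n$-body, and let $o$ be a middle vertex of a shortest path between two vertices of $A$ at maximal distance. Then $A\subseteq B(o,\rho)$ for $\rho=\lceil n/2\rceil+\delta$. Put $K=B(o,3\delta+2)$. For all $a,v\in A$, we have
\begin{equation}\label{E:via}
d(a,w)+d(w,v)\leq n\quad\text{for some }w\in K.
\end{equation}
Indeed, if $(a|v)_o<2\delta+1$, a shortest path from $a$ to $v$ meets $K$. Otherwise, take $w$ at distance $2\delta+1$ from $o$ on a shortest path to $v$. The sum is then at most $2(\rho-2\delta-1)+\delta\leq n$.

By maximality, $A$ contains $B(o,n-\rho)$. Let the type of any other vertex $v\in B(o,\rho)$ be the function $w\mapsto d(v,w)-\rho$ on $K$. Its values have modulus at most $5\delta+2$. By \eqref{E:via} and maximality, a vertex with the same type as a vertex of $A$ lies in $A$. So, for given $n$, the body $A$ is determined by $o$ and a set of types. There are finitely many orbits of vertices $o$, and the number of types is bounded independently of $n$. Hence, $G_X$ converges.
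\end{proof}

\subsection{Exponential Growth}

The following application is not needed for the main result.

\begin{theo}\label{T:exp}
The graph $G=G(K_{3,3}\times K_{3,3})$, formed from the product square complex, has $117$ vertices. There is a constant $c$ with $2^{n/4}\leq|V(k^nG)|\leq c\,2^n$ for all $n\geq2$.
\end{theo}
\begin{proof}
There are $36$ vertices and $81$ squares. Let $T$ be the $3$-regular tree with edges of length $1$. The vertices of $\tilde G=G(T\times T)$ are the pairs of two vertices and the pairs of two edge midpoints of $T$. The distance of $(x,y)$ and $(x',y')$ in $\tilde G$ is
\[
\max\bigl(d_T(x,x')+d_T(y,y'),\ 2d_T(y,y')\bigr).
\]
Indeed, an edge changes each term by at most $1$, and the bound is attained by $2d_T(y,y')$ diagonal steps followed by horizontal ones. In particular, the deck group $\Gamma$ acts widely, and Lemma \ref{L:orbits} applies.

For the lower bound, fix vertices $x_1,x_2,q$ of $T$ with $d_T(x_1,x_2)=n$, and let $p$ be the midpoint of $x_1$ and $x_2$. For each $y$ with $d_T(q,y)=n/2$, choose an $n$-body $A_y$ containing $(x_1,q)$, $(x_2,q)$, and $(p,y)$. If $\gamma A_y=A_{y'}$, then
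\[
n\geq\max_{i,j}d_T(x_i,\gamma x_j)+d_T(q,\gamma q)=n+d_T(p,\gamma p)+d_T(q,\gamma q).
\]
So $\gamma=1$, and hence $d_T(y,y')\leq n/2$. There are at least $2^{n/4}$ choices of $y$ with pairwise distances greater than $n/2$.

For the upper bound, let $A$ be an $n$-body. Choose a point $(p,q)\in T\times T$ minimising $r=\max_{(x,y)\in A}(d_T(p,x)+d_T(q,y))$. Suppose that $r>n/2$. Then any two elements of $A$ attaining $r$ lie in the same direction from $p$ or in the same direction from $q$. Pairwise intersecting edges of a bipartite graph have a common vertex, so one direction is shared by all these elements. Moving in this direction decreases $r$, a contradiction.

The second coordinates of $A$ form a set of diameter at most $n/2$. So they lie within $n/4$ of a point $w$ of the fourfold subdivision of $T$, and $d_T(q,w)\leq n$. By maximality, $A$ consists of all vertices $(x,y)$ with
\[
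d_T(p,x)+d_T(q,y)\leq n/2\quad\text{and}\quad d_T(w,y)\leq n/4.
\]
Up to $\Gamma$, the point $(p,q)$ lies in one of $81$ squares. If $(\alpha,\beta)$ are its coordinates in this square, the first condition only depends on how $\alpha$, $\beta$, and $\alpha\pm\beta$ compare with the half-integers. This leaves boundedly many possibilities, and there are $O(2^n)$ choices of $w$.
\end{proof}

\section{Simulation}\label{S:sim}

By Theorem \ref{T:flat}, we need an admissible complex which has a flat exactly if a given machine runs forever.

\begin{defi}
A grid complex $X$ \emph{simulates} a grid complex $Y$ if
\begin{itemize}
\item[(S1)] whenever $Y$ has a patch of size $t$, $X$ has a patch of size $2t$, and
\item[(S2)] if $X$ has a flat, so does $Y$.
\end{itemize}
\end{defi}

\noindent This relation is transitive.

\subsection{Systems and Descriptions}

\begin{defi}
A \emph{system} with the Boolean variables $1,\dots,L$ assigns to each cell $\sigma$, periodically, a set $S_\sigma$ of \emph{visible} variables and a set of constraints on these variables. We require $S_\tau\subseteq S_\sigma$ for $\tau\leq\sigma$. Its grid complex $X$ is given by
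\[
X_\sigma=\{\text{assignments }S_\sigma\to\{0,1\}\text{ satisfying the constraints at all }\tau\leq\sigma\}.
\]
The system is admissible if $X$ is. A variable in $S_\sigma$ is \emph{active} at the square $\sigma$ if it is invisible at some face of $\sigma$ or occurs in a constraint at some face of $\sigma$.
\end{defi}

\noindent We use three parameters of a system. The \emph{width} is the maximum of $|S_\sigma|$. The \emph{activity} is the maximal number of active variables at a square. The \emph{jump} is the maximum of $|S_\sigma\setminus S_\tau|$ over faces $\tau\leq\sigma$ of codimension one.

A \emph{description} of an admissible complex $Y$ labels its vertices injectively by words in $\{0,1\}^\ell$. It also numbers the edges leaving each vertex in each direction injectively by \emph{ports} in $\{0,1\}$. The \emph{address} of a cell at one of its corners $v$ consists of the label of $v$, the zero, one, or two directions in which the cell extends from $v$, and the ports of its edges in these directions. By (A2), an address determines the cell.

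There are $25$ choices of directions and ports. The \emph{navigation function} maps a word $v\in\{0,1\}^\ell$ to a table with one entry for each choice. The entry states whether a cell with this address exists and, if so, lists its addresses at all its corners. We fix a binary format of length $O(\ell)$ for these tables, with unused bits set to zero.

An \emph{$\ell$-circuit} is a Boolean circuit of fan-in at most $2$ with $\ell$ inputs and with outputs in this format. We do not require that it computes a navigation function. Its \emph{wires}, i.\,e.\ its inputs and gates, are numbered $1,\dots,s$, with $s\geq2$, such that each gate comes after its arguments.

\subsection{From Circuits to Systems}

Let $C$ be an $\ell$-circuit with $s$ wires. Put $m=2s+5$ and $r=s+3$. The points of $m\Z^2$ are called \emph{sites}. They are the vertices of a \emph{coarse grid}, and $\hat\sigma$ denotes the coarse cell containing a cell $\sigma$. Radii of squares refer to the maximum norm. Each site $z$ owns the following variables.
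\begin{itemize}
\item For each wire $i$, one variable is visible in the open square of radius $r+s+1-i$ around $z$.
\item For each direction, one \emph{port variable} is visible in the corresponding open half of the open square of radius $r$ around $z$.
\end{itemize}
All radii are at most $m-2$. So sites congruent modulo $2m$ can use the same names for their variables, and we obtain $L=4(s+4)$ variables and period $2m$. If a variable of $z$ is visible at $\sigma$, then $z$ is a corner of $\hat\sigma$.

Each vertex $\tau$ has a unique site $z(\tau)$ within distance $r-1$. All wires of $z(\tau)$ are visible at $\tau$. For $\sigma\geq\tau$, the port variables of $z(\tau)$ visible at $\sigma$ are those for the directions in which $\hat\sigma$ extends from $z(\tau)$. Their values therefore select an entry of the table on the output wires of $z(\tau)$.

For each vertex $\tau$, each $\sigma\geq\tau$, and each $x\in S_\sigma\setminus S_\tau$ that is not a port variable of $z(\tau)$, we place a constraint at $\sigma$. Let $z$ be the site owning $x$.
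\begin{enumerate}
\item If $x$ is a gate, it must have the value computed from its arguments at $z$. These are visible at $\tau$, as their radii are larger.
\item If $x$ is an input or a port variable, the selected entry of $z(\tau)$ must state that the cell exists, and $x$ must equal the corresponding bit of the address which this entry lists for the corner $z$.
\end{enumerate}
We call this system $\mathcal S(C)$.

\begin{lem}\label{L:circuit}
For every $\ell$-circuit $C$, the system $\mathcal S(C)$ is admissible, its activity and jump are bounded by absolute constants, and its complex $X$ contains a square. If $C$ computes the navigation function of an admissible complex $Y$, then $X$ simulates $Y$.
\end{lem}
\begin{proof}
Let $\tau$ be a vertex of $\sigma$. By the constraints, an element of $X_\sigma$ is determined by its restriction to $\tau$ and by the port variables of $z(\tau)$ in $S_\sigma\setminus S_\tau$. If $\sigma$ is an edge, there is at most one such variable, and there is none unless $\sigma$ leaves a coarse grid line at $\tau$. If $\sigma$ is a square, each such variable is visible on one of its two edges at $\tau$. This proves (A1) and (A2).

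Since the wires of a site have distinct radii, each vertex lies on the boundary of boundedly many regions of visibility. Each constraint involves at most $11$ variables. Thus, activity and jump are bounded. No constraint is placed at any face of the square $(0,1)^2$, so $X$ contains a square.

Now let $C$ compute the navigation function of $Y$. Lay a patch of $Y$ on the coarse grid. At each of its sites, evaluate $C$ on the label of the vertex and record the ports of the edges of the patch. This satisfies all constraints and gives a patch of $X$ which is $m$ times as large. So (S1) holds.

Consider a flat of $X$. By the first paragraph, $\xi$ and $\eta$ turn only at multiples of $m$. So the flat splits into closed $m\times m$ blocks, each lying bijectively over a coarse square. Within a block, each variable is visible on a connected set and has a single value. Let $z_0$ be the south-western site of the coarse square. By the first kind of constraint, its wires carry a correct computation of $C$.

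Let $x$ be an input or an inward port variable of another corner. The block contains a square $\sigma$ with a vertex $\tau$ such that $x\in S_\sigma\setminus S_\tau$ and $z(\tau)=z_0$, because $m-r=r-1$. By the second kind of constraint, the inputs and inward ports of the four corners are therefore the four addresses of one square of $Y$.

Two neighbouring blocks share the inputs of two sites and the ports along their common side. So their squares share the corresponding edge of $Y$. If $\xi$ or $\eta$ turns at a block corner, the two edges of $X$ there differ in their port variable, so the two edges of $Y$ differ as well. Hence, the squares form a flat of $Y$.
\end{proof}

\section{Hiding Variables}\label{S:hide}

The system $\mathcal S(C)$ has a small period but a large width. We reduce the width by making inactive variables invisible on rectangles. This preserves admissibility, but it might allow a flat to bounce back and forth between such rectangles. The following pattern prevents that.

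\subsection{The Brick Pattern}

The \emph{cores} are the $6\Z^2$-translates of the following rectangles:
\begin{itemize}
\item $[-2,2]^2$, of colour $1$,
\item $[2,4]\times[-1,1]$ and $[-1,1]\times[2,4]$, of colour $2$,
\item the four squares $I\times J$ with $I,J\in\{[1,3],[3,5]\}$, of colours $3$, $4$, $5$, and $6$.
\end{itemize}
The cores cover the plane, and distinct cores of the same colour are disjoint. The set of cores is invariant under the symmetries of $[0,6]^2$.

\begin{lem}\label{L:chamber}
Let $I,J\subseteq[0,6]$ be intervals of positive length with integer ends. Suppose that each side of $I\times J$ is contained in the boundary of $[0,6]^2$ or in a side of a core which touches it from outside $I\times J$. Then $I=J=[0,6]$.
\end{lem}
\begin{proof}
Let $I=[\alpha,\beta]$. Listing the left and right sides of the cores shows that, for each $t\in\{\beta,6-\alpha\}$ with $t\neq6$, the interval $J$ is contained in one of the intervals below $t$:
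\[
\begin{array}{c|c|c|c|c}
1&2&3&4&5\\\hline
[1,3],\,[3,5]&[0,1],\,[5,6]&[1,3],\,[3,5]&[0,2],\,[4,6]&[2,4]
\end{array}
\]
The same holds with $I$ and $J$ exchanged. So, unless $I=J=[0,6]$, both have length at most $2$. Up to the reflection $x\mapsto6-x$ of either interval, the possibilities are:
\[
\begin{array}{c|c|c|c|c|c|c}
I&[2,4]&[0,2]&[0,1]&[1,3]&[2,3]&[1,2]\\\hline
J&\subseteq[0,2]&[0,1]&\subseteq[1,3]&[2,3]&[1,2]&\text{none}
\end{array}
\]
In each case, $J$ occurs strictly to the right of $I$ in the top row. By symmetry, $I$ also occurs strictly to the right of $J$, a contradiction.
\end{proof}

\subsection{One Round of Hiding}

Let $\mathcal S$ be an admissible system with $L$ variables, width at most $w$, and activity at most $b$. Put $u=2L+2$, and subdivide the grid $6u$-fold. We call the cells and lines of the original grid \emph{old}, and the other grid lines \emph{new}. From now on, the cores are scaled by $u$, so that $[0,6]^2$ becomes an old square.

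For a core $R$, consider the one, two, or four old squares whose closures meet $R$. Let $P_R$ be the set of variables which are visible and inactive at all of them. These squares have a common vertex, so
\begin{equation}\label{E:passive}
|S_\sigma\setminus P_R|\leq4b\quad\text{for each of these squares }\sigma.
\end{equation}
Put $g=\lceil w/6\rceil$. If $R$ has colour $c$, let $H_R$ consist of the variables whose rank in the increasing order of $P_R$ lies in the interval $\bigl((c-1)g+4b,\ cg\bigr]$. For $x\in H_R$, the closed rectangle obtained by moving each side of $R$ outwards by $x$ units is called a \emph{brick of $x$}. Bricks have the following properties.
\begin{itemize}
\item[(B1)] The variable $x$ is visible and inactive at every old square whose closure meets a brick of $x$.
\item[(B2)] No old line contains a side of a brick. Each new line contains sides of bricks of at most one variable.
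\item[(B3)] Distinct bricks of the same variable have distance at least $2$.
\end{itemize}
The first two hold because $1\leq x<u/2$. For (B3), note that disjoint cores have distance at least $u=2L+2$. Two distinct intersecting cores $R$ and $R'$ have different colours and meet a common closed old square. By \eqref{E:passive}, the ranks of a variable in $P_R$ and in $P_{R'}$ differ by at most $4b$. Thus, $H_R\cap H_{R'}=\emptyset$.

We define a system $\mathcal S'$ on the subdivided grid. Let $\sigma$ be a cell, contained in the old cell $\hat\sigma$. A variable is \emph{hidden} at $\sigma$ if $\sigma$ lies in one of its bricks. The set $S'_\sigma$ consists of the variables of $S_{\hat\sigma}$ which are not hidden at $\sigma$. The constraints at $\sigma$ are those of $\mathcal S$ at the faces of $\hat\sigma$. This is a system, because bricks are closed and, by (B1), no hidden variable occurs in these constraints.

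\begin{lem}\label{L:round}
The system $\mathcal S'$ is admissible. Its width is at most $5\lceil w/6\rceil+8b$, and its activity is at most $b+4$. If $\mathcal S$ has jump at most $j\geq1$, so does $\mathcal S'$.
\end{lem}
\begin{proof}
Each square $\sigma$ lies in a core $R$, and then $S'_\sigma\subseteq S_{\hat\sigma}\setminus H_R$. Since $|P_R\setminus H_R|\leq5g+4b$, the bound on the width follows from \eqref{E:passive}. A variable which is active at $\sigma$ but not at $\hat\sigma$ has a brick side on one of the four lines bounding $\sigma$. By (B2), there are at most four such variables.

Let $X$ and $X'$ be the complexes of $\mathcal S$ and $\mathcal S'$. Giving the hidden variables the value $0$ turns a cell of $X'$ into a cell of the subdivision of $X$, which is admissible.

Let $\tau\leq\sigma$ have codimension one, and consider the grid line which $\sigma$ leaves at $\tau$. If it is new, then $\hat\tau=\hat\sigma$, and $|S'_\sigma\setminus S'_\tau|\leq1$ by (B2). If it is old, the same variables are hidden at $\tau$ and $\sigma$, so $S'_\sigma\setminus S'_\tau=S_{\hat\sigma}\setminus S_{\hat\tau}$. In this case, filling in zeros shows that $X'_\sigma\to X'_\tau$ is at most two-to-one. This proves (A1) and the bound on the jump.

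For (A2), let two elements of $X'_\sigma$ agree on the two edges at a corner of the square $\sigma$. A variable hidden at both edges is hidden by a single brick, by (B3), and is then hidden at $\sigma$. A variable hidden at only one of the edges is visible at the other, by (B1). So, after filling in zeros, the two squares agree on both edges in the subdivision of $X$. Hence, they are equal.
\end{proof}

\begin{lem}\label{L:roundsim}
The complex $X'$ of $\mathcal S'$ simulates the complex $X$ of $\mathcal S$.
\end{lem}
\begin{proof}
Subdividing a patch and forgetting the hidden variables proves (S1). For (S2), consider a flat of $X'$. We first show that it turns only on old lines.

Suppose that $\xi$ turns at $i$ on a new line. For every $j$, the two horizontal edges at $(i,j)$ differ in a variable which is hidden at their common vertex. By (B2), this variable does not depend on $j$. By (B3), neither does its brick. So $\{\xi(i)\}\times\eta(\Z)$ is contained in one side of a brick, and this brick lies on the side of the line opposite to $\xi(i\pm1)$. The analogous statement holds for turns of $\eta$.

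The sides of bricks are shorter than $6u$. So $\eta$ is bounded, and its maximum or its minimum is on a new line. Thus, both $\xi$ and $\eta$ turn on new lines. Follow $\xi$ from such a turn until it turns again or reaches an old line, and let $I$ be the interval traversed. Define $J$ from $\eta$ in the same way. Then $I\times J$ lies in one closed old square. Each of its sides is contained in an old line or in a side of a brick touching it from outside, and the latter occurs.

Now round all coordinates to the nearest multiples of $u$. This takes bricks to their cores, and it moves the sides of $I\times J$ outwards or fixes them. After dividing by $u$, we obtain a rectangle as in Lemma \ref{L:chamber} with a side of length at most $4$, a contradiction.

So the flat splits into closed blocks, each lying bijectively over an old square $\sigma$. The bricks of a variable $x\in S_\sigma$ are disjoint rectangles, none of which meets two opposite sides of $\sigma$. Hence, $x$ is visible on a non-empty connected part of the block and has a single value there. These values satisfy the constraints and define an element of $X_\sigma$.

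Likewise, each variable visible on an old edge in $\mathcal S$ remains visible somewhere on this edge. So the squares of neighbouring blocks share the corresponding edge of $X$. At a turn through a block corner, the two edges of $X'$ differ in some variable, and so do the two edges of $X$. We obtain a flat of $X$.
\end{proof}

\subsection{Compression}

A \emph{query} to a circuit asks for the type and the arguments of a given wire, or for the wire carrying a given output bit.

\begin{theo}\label{T:compress}
From every $\ell$-circuit $C$ with $s$ wires, one can compute an admissible complex $X(C)$ with the following properties.
\begin{enumerate}
\item $X(C)$ contains a square.
\item If $C$ computes the navigation function of an admissible complex $Y$, then $X(C)$ simulates $Y$.
\item $X(C)$ has a description with labels of length $O(\log^2s)$. One fixed algorithm, which is given $\ell$ and $s$ in binary and may query $C$, evaluates its navigation function in time $(\log s)^{O(1)}$.
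\end{enumerate}
\end{theo}
\begin{proof}
Let $\mathcal S_0=\mathcal S(C)$, with the wires of each site numbered consecutively. Put $w_0=L$, and let $b_0$ be the absolute bound on its activity. Obtain $\mathcal S_{i+1}$ from $\mathcal S_i$ by one round of hiding with the bounds $w_i$ and $b_i$, where
\[
w_{i+1}=5\lceil w_i/6\rceil+8b_i,\qquad b_{i+1}=b_i+4.
\]
Let $X(C)$ be the complex of $\mathcal S_h$ for $h=4\lceil\log_2L\rceil$. Admissibility, (1), and (2) follow from Lemmas \ref{L:circuit}, \ref{L:round}, and \ref{L:roundsim}.

We have $b_h=O(\log L)$ and $w_h\leq(5/6)^hL+6(5+8b_h)=O(\log L)$. The period is $2m(6u)^h=2^{O(\log^2L)}$. Label a vertex by its position and by the values of its visible variables, listed in the order of the variables and padded with zeros. This takes $O(\log^2s)$ bits. Assign ports in lexicographic order.

It remains to bound the running time. The data of $\mathcal S_i$ at a cell are its constraints and its set of visible variables, stored as a list of intervals. The constraints are always among those at the faces of one cell of $\mathcal S_0$, so their number and arity are bounded. In $\mathcal S_0$, the visible wires of each site form an interval, and the data at a cell are found by arithmetic on its coordinates and boundedly many queries.

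Consider a cell $\sigma$ of $\mathcal S_{i+1}$. Only boundedly many cores $R$ can hide variables at $\sigma$. Each of them hides the elements of $P_R$ in one interval, whose ends are determined by two ranks in $P_R$ and by the distance from $\sigma$ to $R$. By \eqref{E:passive}, removing these elements increases the number of stored intervals by at most $4b_i+1$. So all lists have $O(\log^2L)$ intervals. Active variables, the sets $P_R$, and elements of given rank are computed from such lists in time $(\log L)^{O(1)}$.

The data of $\mathcal S_{i+1}$ in a window of $10\times10$ squares depend only on the data of $\mathcal S_i$ in one such window. We can therefore compute a window of $\mathcal S_h$ by computing one window in each round, in total time $(\log s)^{O(1)}$. This allows us to check whether a word is the label of a vertex. As the jump is bounded, we find the edges and squares at this vertex by trying boundedly many extensions of its assignment. Restricting them to their corners, and listing the edges there, gives their addresses.
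\end{proof}

\section{Self-Simulation}\label{S:self}

Theorem \ref{T:compress} yields an admissible complex with a square for every circuit, and it inspects the circuit without evaluating it. This allows us to apply it to its own description.

\begin{theo}\label{T:halting}
From a Turing machine $\mathcal M$, one can compute an admissible complex which has a flat if and only if $\mathcal M$ does not halt on the empty input.
\end{theo}
\begin{proof}
Let $e$ be the code of a one-tape Turing machine, and let $n\geq2$ be written in binary. Let $C(e,\mathcal M,n)$ be the $n$-circuit which, on input $v\in\{0,1\}^n$, runs the machine $e$ on $(e,\mathcal M,n,v)$ for $n^3$ steps and outputs the initial part of the tape. We use the usual tableau circuit, a rectangular array of copies of one circuit for the transition rule. Its number of wires is polynomial in $|e|+|\mathcal M|+n$. This number, and the answer to any query, can be computed in time polynomial in $q:=|e|+|\mathcal M|+\log n$.

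Consider the following algorithm with input $(e,\mathcal M,n,v)$.
\begin{enumerate}
\item Run $\mathcal M$ for $\lfloor\log_2n\rfloor$ steps. If it halts, output the table of zeros, which is the value of the navigation function of the empty complex.
\item Otherwise, pad the labels of $X(C(e,\mathcal M,n+1))$ with zeros to length $n$, and output the value of its navigation function at $v$. If the labels are longer than $n$, output zeros.
\end{enumerate}
By Theorem \ref{T:compress}, the unpadded labels have length $O(q^2)$, and the algorithm takes time $nq^{O(1)}$ on a multi-tape machine. So it takes time $n^2q^{O(1)}$ on a one-tape machine.

From now on, let $e$ be the code of this one-tape machine. From $\mathcal M$, we can compute an $n_0$ such that, for all $n\geq n_0$, the labels fit and the running time is at most $n^3$. For $n\geq n_0$, define
\[
Y_n:=\begin{cases}
\emptyset,&\text{if $\mathcal M$ halts within $\lfloor\log_2n\rfloor$ steps},\\
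X(C(e,\mathcal M,n+1)),&\text{otherwise.}
\end{cases}
\]
Each $Y_n$ is admissible, and $C(e,\mathcal M,n)$ computes its navigation function. Hence, in the second case, $Y_n$ contains a square and simulates $Y_{n+1}$. We output $Y_{n_0}$.

If $\mathcal M$ halts, let $n\geq n_0$ be minimal with $Y_n=\emptyset$. By (S2), none of $Y_n,Y_{n-1},\dots,Y_{n_0}$ has a flat. If $\mathcal M$ does not halt, every $Y_{n_0+t}$ has a patch of size $1$. By (S1), $Y_{n_0}$ has a patch of size $2^t$ for every $t$, and so it has a flat.
\end{proof}

\begin{cor}[Main result]
From a Turing machine $\mathcal M$, one can compute a finite, connected, locally $6$-large graph of maximum degree at most $12$ which is $k$-convergent if and only if $\mathcal M$ halts on the empty input.
\end{cor}
\begin{proof}
Let $X$ be the complex of Theorem \ref{T:halting}. If it is empty, take a single vertex. Otherwise, take $G_X$ and apply Lemma \ref{L:GX} and Theorem \ref{T:flat}.
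\end{proof}

\noindent Convergence can be confirmed by computing iterates until one repeats. So $k$-convergence of finite graphs is $\Sigma^0_1$-complete, and we obtain the following consequences.

\begin{cor}
\begin{enumerate}
\item No computable function of $|V(G)|$ bounds the number of iterations after which a finite $k$-convergent graph $G$ first repeats.
\item The finite $k$-divergent graphs are not recursively enumerable. Thus, every algorithmically checkable kind of certificate for divergence misses some of them.
\item If ZFC is consistent, there is a finite $k$-divergent graph of maximum degree at most $12$ whose divergence is not provable in ZFC.
\end{enumerate}
\end{cor}
\begin{proof}
A bound as in (1) or an enumeration as in (2) would decide convergence. For (3), ZFC proves the convergence of every finite convergent graph by exhibiting a repetition. If it is consistent, it therefore proves divergence only for divergent graphs. If it did so for all of those with maximum degree at most $12$, searching through proofs would decide convergence in this class.
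\end{proof}

\section{Further Research}

Convergence is decidable for maximum degree at most $4$ \cite{Vil} and undecidable for maximum degree $12$. We do not know where the transition lies. Our graphs contain no $K_5$, but they may contain $K_4$. It would be interesting to know whether the problem stays undecidable for local girth at least $6$, a class which lies between the one of \cite{BL} and the one considered here.

Our construction keeps its unbounded memory in the universal cover, so it says nothing about finite triangularly simply connected graphs. In particular, it leaves open whether one can decide if some $k^nG$ is a single vertex, and whether every locally cyclic graph other than $K_4$ which triangulates the sphere is $k$-divergent.

\end{document}
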